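\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Kb}{\mathcal K_b}
\newcommand{\I}{\mathrm I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\mu_{\mathrm{in}}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Ric}{Ric}

\title{The Exact Rate of the Diffusive Limit\\ for Singular Nonlocal Transport}
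\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_b$ solve
$\partial_t\mu_b=\divg\bigl(\mu_b\nabla\log((\I-b^2\Delta)^{-1}\mu_b)\bigr)$
on a closed connected Riemannian manifold. For \emph{every} initial probability density $\mi$ and all $b\le b_0$, we show that
\[
\sup_{t\ge0}\|\mu_b(t)-e^{t\Delta}\mi\|_{L^1}
\asymp\sup_{\tau\ge b^2}\frac{b^2}{\tau}\,\|(\I-e^{\tau\Delta})^2\mi\|_{L^1},
\]
where $b_0$ and the implied constants depend only on the manifold. Agazzi, Bruno, Pasqualotto and Rigollet proved the rate $b^2$ for smooth, strictly positive data. Our estimate removes both hypotheses and determines the rate for each datum. In particular, for $0<s\le2$ the error is $O(b^s)$ if and only if $\mi$ lies in the Besov space $B^s_{1,\infty}$. The proof rests on the dissipation of the entropy gap between $\mu_b$ and its regularization, and on a Glaeser-type inequality in $B^2_{1,\infty}$.
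\end{abstract}

\section{Introduction}

Diffusion--velocity methods \cite{DM,LM} approximate the heat equation by moving mass with velocity $-\nabla\log u$, where $u$ is a smoothed copy of the current density. If the density is smooth and bounded away from zero, this velocity is a regular perturbation of the true one. Near vacuum, or for rough data, it can be very large. One may then ask whether the method loses accuracy, and by how much. This paper answers the question for resolvent smoothing.

\paragraph{Problem setting}
We fix a smooth, closed, connected Riemannian manifold $\M$ of dimension $d$. Integrals are taken against its volume measure, normalized to have mass one. For $b>0$ we consider
\begin{equation}\label{eq:pde}
\partial_t\mu_b=\divg\bigl(\mu_b\nabla\log(\Kb\mu_b)\bigr),
\qquad \Kb=(\I-b^2\Delta)^{-1},\qquad \mu_b(0)=\mi .
\end{equation}
We write $P_t=e^{t\Delta}$ and compare $\mu_b$ with the heat flow $\mu(t)=P_t\mi$.

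\paragraph{Main results}
Theorem~\ref{thm:main} states that the uniform-in-time $L^1$ error is bounded above and below by constant multiples of
\begin{equation}\label{eq:Omega}
\Omega_b(\mi):=\sup_{\tau\ge b^2}\frac{b^2}{\tau}\,\|(\I-P_\tau)^2\mi\|_{L^1}.
\end{equation}
The density $\mi$ is arbitrary, the constants do not depend on it, and there is no restriction on dimension or curvature. Since $\Omega_b$ is a seminorm that vanishes on constants, vacuum has no effect on the order of the error. For instance, every $C^2$ density is approximated at rate $b^2$, whatever its zero set.

\paragraph{Related work}
The closest result, and to our knowledge the strongest one available for this limit, is due to Agazzi, Bruno, Pasqualotto and Rigollet \cite[Theorem~2.3]{ABPR}. They bound the error by $Cb^2$ for $b<b_0$ when $\mi\in C^\infty$ and $\inf\mi>0$, with $C$ and $b_0$ depending on $\mi$. They also give an example on the circle for which this order is attained. For $\Ric\ge0$, their Appendix~D obtains the rate $b$ by relative entropy, and remarks that this argument yields convergence without a rate for bounded data.

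For schemes with a second convolution outside the logarithm, convergence to the heat equation is proved by compactness in \cite{CJT,CESW}. For the quadratic porous medium equation, Wasserstein rates are obtained in \cite{AZ,CEFS,CGS}. Equations of the form \eqref{eq:pde} also arise as drifting flows in generative modeling. In that context \cite{SA} studies long-time convergence to the target, and \cite{Bal} proves time-averaged bounds for finitely many particles.

\subsection{Structure of the paper}
Section~\ref{sec:main} contains the statements and an outline of the method. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}, in both cases for bounded data. Appendix~\ref{app} passes to arbitrary densities.

The letters $c,C$ stand for positive constants that depend only on $\M$, unless we indicate otherwise. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$.

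\section{Main results}\label{sec:main}

\subsection{Setup}

\paragraph{Smoothness classes}
For $0<s\le2$ we use the semigroup description of Besov spaces (see \cite{BB}): a function $\phi\in L^1$ belongs to $B^s_{1,\infty}$ when
\[
\sup_{\tau>0}\tau^{-s/2}\|(\I-P_\tau)^2\phi\|_1<\infty .
\]
The space $B^1_{1,\infty}$ contains $BV$. The space $B^2_{1,\infty}$ contains every function whose Laplacian is a finite measure.

\paragraph{Initial condition and well-posedness}
By a \emph{solution} of \eqref{eq:pde} we mean a curve of probability densities
\[
\mu_b\in C([0,\infty);L^1)\cap L^\infty_{\rm loc}((0,\infty);L^\infty)
\]
that starts at $\mi$ and satisfies the equation in distributions for $t>0$. We use the following facts from \cite[Propositions~2.2, B.1 and~B.3]{ABPR}. For bounded $\mi$ there is a unique global weakly continuous bounded distributional solution, and it is smooth and positive if $\mi$ is. We call it the \emph{bounded solution}. It is continuous in $L^1$, as explained in Section~\ref{sec:upper}. For unbounded data we prove existence in Appendix~\ref{app}. We do not claim uniqueness in that case, but our estimates hold for every solution.

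\subsection{Quantitative convergence to the heat flow}

\begin{theorem}\label{thm:main}
There are $b_0\in(0,1]$ and $C\ge1$, depending only on $\M$, with the following property. For every probability density $\mi\in L^1(\M)$ and every $0<b\le b_0$, problem \eqref{eq:pde} has a solution, and every solution satisfies
\begin{equation}\label{eq:main}
C^{-1}\,\Omega_b(\mi)\le\sup_{t\ge0}\|\mu_b(t)-\mu(t)\|_{1}\le C\,\Omega_b(\mi).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\mi$ be a probability density and set $\mathrm{Err}(b)=\sup_{t\ge0}\|\mu_b(t)-\mu(t)\|_1$ for $b\le b_0$.
\begin{enumerate}
\item[(a)] $\mathrm{Err}(b)\le C\|\mi-\Kb\mi\|_1$, which tends to $0$ with $b$. If $\Delta\mi$ is a finite measure, then $\mathrm{Err}(b)\le Cb^2\|\Delta\mi\|_{\rm TV}$.
\item[(b)] For $0<s\le2$, $\mathrm{Err}(b)=O(b^s)$ as $b\to0$ if and only if $\mi\in B^s_{1,\infty}$.
\item[(c)] If $\mi\not\equiv1$, then $\inf_{b\le b_0}b^{-2}\mathrm{Err}(b)>0$.
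\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (c) of Lemma~\ref{lem:semi} below give $\Omega_b(\mi)\le Cb^2\|\Delta\Kb\mi\|_1$, which proves (a). In (b), sufficiency follows from $b^2\tau^{s/2-1}\le b^s$ for $\tau\ge b^2$, and necessity from the choice $\tau=b^2$ in \eqref{eq:Omega}. For (c), choose $\tau=1$.
\end{proof}

\paragraph{Discussion}
The proof in \cite{ABPR} propagates a high Sobolev norm of $u=\Kb\mu_b$ together with a pointwise lower bound. Neither is available here. We work instead with the entropy gap
\begin{equation}\label{eq:F}
\cF:=\frac1{b^2}\Bigl(\int\mu_b\log\mu_b-\int u\log u\Bigr)
=\int\frac{|\nabla u|^2}{u}+\frac1{b^2}\int\mu_b\log\frac{\mu_b}{u}.
\end{equation}
When $\Ric\ge0$ we find that $\cF'\le-\int u|\nabla^2\log u|^2$. Thus $\cF$ does for \eqref{eq:pde} what the Fisher information does for the heat flow in the theory of Bakry and \'Emery \cite{BE}. The computation builds on the entropy and Bochner identities of \cite[Appendix~D]{ABPR}.

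For data in $B^2_{1,\infty}$, however, $\cF(0)$ need not stay bounded as $b\to0$. We therefore estimate the dissipation on dyadic time intervals, by interpolation against a weak-type bound on the logarithmic derivatives of $u$. That bound comes from an inequality for nonnegative functions in $B^2_{1,\infty}$ (Proposition~\ref{prop:glaeser}), in the spirit of the square-root estimates of Glaeser \cite{Gl} and Lions and Villani \cite{LV}.

For the lower bound, the difficulty is that the linear and nonlinear parts of the consistency error have the same order and could cancel. We exclude this by testing the error equation with a regularized logarithm of the heat flow.

\section{Convergence to the heat equation}\label{sec:upper}

In Sections~\ref{sec:upper} and~\ref{sec:lower}, $\mi$ is bounded and $\rho:=\mu_b$ is the bounded solution. We fix $\kappa\ge0$ with $\Ric\ge-\kappa$, and assume $b\le1$ and $\kappa b^2\le1/4$. Set
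\[
u=\Kb\rho,\qquad f=\log u,\qquad w_0=\Kb\mi,\qquad w(t)=P_tw_0=\Kb\mu(t).
\]
Call a function \emph{regular} if it is strictly positive and lies in $W^{2,p}$ for all $p<\infty$. For regular $\phi$ define
\[
Z_\phi=\frac{|\Delta\phi|}{\phi}+|\nabla\log\phi|^2,\quad
\cD[\phi]=\int\phi Z_\phi^2,\quad
\cQ[\phi]=\int\frac{(\Delta\phi)^2}{\phi},\quad
N[\phi]=\Delta\phi\,\nabla\log\phi .
\]
Note that $|N[\phi]|\le\phi Z_\phi^{3/2}$. Since $\rho=u-b^2\Delta u$, equation \eqref{eq:pde} reads
\begin{equation}\label{eq:rho}
\partial_t\rho=\Delta u-b^2\divg N[u].
\end{equation}

The kernel of $\Kb$ has a positive lower bound for fixed $b$. Hence $u(t)$ is regular, $\nabla f$ is bounded in every $W^{1,p}$, and $\Delta f$ is bounded. The DiPerna--Lions theory \cite{DL} is local and so applies on $\M$. It shows that a bounded weakly continuous solution of $\partial_tz=\divg(z\nabla f)+h$, with $h\in L^1_{\rm loc}([0,\infty);L^1)$, is continuous in $L^1$ and satisfies
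\begin{equation}\label{eq:chain}
\frac d{dt}\int\Phi(z)=\int\bigl(z\Phi'(z)-\Phi(z)\bigr)\Delta f+\int\Phi'(z)h
\qquad(\Phi\in C^1).
\end{equation}
In particular $u\in C_tW^{2,p}\cap C^1_tW^{1,p}$ for all $p<\infty$. This justifies the computations below.

We measure smoothness with the seminorms
\[
[\phi]=\sup_{\tau>0}\tau\|\Delta^2P_\tau\phi\|_1,\qquad
[\phi]_\theta=[\phi]+\|(\I-P_\theta)\Delta\phi\|_1\quad(\theta>0),
\]
and put $\beta=[w_0]_{b^2}$. Lemma~\ref{lem:semi} shows that $b^2\beta\asymp\Omega_b(\mi)$. If $\beta=0$, then $\rho=\mu=1$, so we assume $\beta>0$. Let $\hat t=\min\{t,1\}$, $\theta(t)=\hat t+b^2$, $D(t)=\cD[u(t)]$, and
\begin{align*}
m(t)&=\beta+\sup_{s\le t}\Bigl(\|\Delta(u-w)(s)\|_1+\theta(s)^{-1}\|(u-w)(s)\|_1\Bigr),\\
a(t)&=m(t)\theta(t)^{-1/2}+\bigl(m(t)D(t)\bigr)^{1/2}.
\end{align*}
The function $m$ is finite and nondecreasing, with $m(0)=\beta$. The upper bound follows from two results. The first controls the error by time integrals of $a$, and the second controls time integrals of $D$ by $m$.

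\begin{proposition}[Heat comparison]\label{prop:comp}
There are $c_0,C_0>0$ such that, with
\[
\cA(t)=b^2\int_0^t\frac{a(s)\,ds}{(t-s+b^2)^{3/2}},\qquad
\cB(t)=\int_0^t\frac{e^{-c_0(t-s)}a(s)\,ds}{(t-s+b^2)^{1/2}},
\]
we have, for all $t\ge0$,
\begin{equation}\label{eq:comp}
m(t)\le C_0\beta+C_0\sup_{s\le t}\cA(s),\qquad
\|\rho(t)-\mu(t)\|_1\le C_0b^2\bigl(m(t)+\cB(t)\bigr).
\end{equation}
\end{proposition}

\begin{theorem}[Uniform dissipation bounds]\label{thm:diss}
There is $\alpha\in(0,1]$, depending only on $\M$, such that
\begin{align}
\int_{t-\hat t/2}^tD&\le Cm(t)\bigl(1+b^2/\hat t\,\bigr)^{1/2}&&\text{for }t>0,\label{eq:diss1}\\
\int_{t-r}^tD&\le Cm(t)\,(r/\hat t\,)^\alpha&&\text{for }b^2\le r\le\hat t/2.\label{eq:diss2}
\end{align}
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
\emph{Step 1: Integrals of $a$.} We have
\begin{equation}\label{eq:inta}
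\int_{t-r}^ta\le Cm(t)\bigl(r+r^{1/2}+(b^2r)^{1/4}\bigr)\qquad(0<r\le t).
\end{equation}
For $r\le\hat t/2$ this is \eqref{eq:diss1} and Cauchy--Schwarz. For larger $r$, cut the interval at the points $t_0=t$, $t_{k+1}=t_k-\hat t_k/2$ and sum. The pieces have length $1/2$ while $t_k\ge1$, and shrink geometrically afterwards.

If $t\ge b^2$ and $r\ge b^2$, we use \eqref{eq:diss2} when $r\le\hat t/2$, and \eqref{eq:inta} otherwise, to get
\[
\int_{(t-r)_+}^ta\le Cm(t)\bigl(r^{1/2}(r/\hat t\,)^{\alpha/2}+r\bigr).
\]
Summation over the scales $r=2^kb^2\le2t$ yields
\begin{equation}\label{eq:AB}
\cA(t)\le Cm(t)(b^2/\hat t\,)^{\alpha/2},\qquad \cB(t)\le Cm(t).
\end{equation}
By \eqref{eq:inta}, the bound on $\cB$ also holds for $t\le b^2$.

\emph{Step 2: Closing the estimate.} By \eqref{eq:AB} there is $\ell\ge1$, depending only on $\M$, such that $C_0\cA(s)\le m(s)/2$ whenever $\hat s\ge\ell b^2$. We require $b_0^2\le1/\ell$, so that this covers all $s\ge\ell b^2$. For $s\le\ell b^2$ and $\delta\in(0,1)$, \eqref{eq:inta} gives
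\[
\cA(s)\le b^{-1}\int_0^sa\le C\delta^{1/4}m(s)+C\ell\,m\bigl((s-\delta b^2)_+\bigr).
\]
Fix $\delta$ so small that the first term can be absorbed in \eqref{eq:comp}. Then $m(t)\le C\beta+Cm((t-\delta b^2)_+)$ for $t\le\ell b^2$, and $\lceil\ell/\delta\rceil$ iterations give $m(\ell b^2)\le C\beta$. For later times \eqref{eq:comp} now gives $m(t)\le C\beta+m(t)/2$. Thus
\begin{equation}\label{eq:mbound}
\sup_{t\ge0}m(t)\le C\beta .
\end{equation}
By \eqref{eq:comp} and \eqref{eq:AB}, $\|\rho(t)-\mu(t)\|_1\le Cb^2\beta\le C\Omega_b(\mi)$.
\end{proof}

\subsection{Preliminaries}

\subsubsection{Kernel and seminorm estimates}
Let $p_\tau(x,y)$ be the heat kernel and $r=\operatorname{dist}(x,y)$. For $\tau>0$ and $1\le j\le3$,
\begin{equation}\label{eq:gauss}
\frac{e^{-Cr^2/\tau}}{C\hat\tau^{d/2}}\le p_\tau\le\frac{Ce^{-r^2/(C\tau)}}{\hat\tau^{d/2}},\qquad
|\nabla_x^jp_\tau|\le C\tau^{-j/2}e^{-c\tau}\Bigl(1+\frac r{\sqrt\tau}\Bigr)^jp_\tau .
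\end{equation}
For $\tau\le1$ these are the bounds of Li and Yau \cite{LY} and Hsu \cite[Corollary~1.2]{Hsu}. For $\tau\ge1$ they follow from the spectral gap. They imply
\begin{equation}\label{eq:smooth}
\|\nabla^jP_\tau\phi\|_1\le C\tau^{-j/2}e^{-c\tau}\|\phi\|_1,\qquad
\|P_\tau\divg X\|_1\le C\tau^{-1/2}e^{-c\tau}\|X\|_1.
\end{equation}
The first bound also holds for $j=0$ if $\int\phi=0$. Since
\begin{equation}\label{eq:res}
\Kb=b^{-2}\int_0^\infty e^{-s/b^2}P_s\,ds,
\end{equation}
the operators $\nabla\Kb$ (on $L^1$ and $L^\infty$) and $\Kb\divg$ (on $L^1$) have norm at most $C/b$.

By \eqref{eq:gauss} there is $\sigma_0\ge1$ such that
\begin{equation}\label{eq:dom}
(1+r/\sqrt\tau)^kp_\tau\le C_k\sigma^{d/2}p_{\sigma\tau}\qquad(\sigma\ge\sigma_0,\ k\ge0).
\end{equation}
We use the majorant $S_\tau=2\int_1^\infty P_{\sigma\tau}\,\sigma^{-3}d\sigma$, an average of heat operators with mean time $2\tau$. Let $\phi\ge0$. A change of variables gives $S_{\sigma\tau}\phi\le\sigma^2S_\tau\phi$ for $\sigma\ge1$. Together with \eqref{eq:gauss}, \eqref{eq:dom} and H\"older's inequality, this yields, for $j=1,2$ and $\sigma\ge\sigma_0$,
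\begin{equation}\label{eq:S}
\begin{gathered}
P_\tau\phi\le CS_\tau\phi,\qquad
|\nabla^jP_\tau\phi|\le C\tau^{-j/2}(P_\tau\phi)^{15/16}(S_\tau\phi)^{1/16},\\
S_\tau\phi\le C\sigma^{d/2}S_{\sigma\tau}\phi,\qquad
|\nabla^jS_\tau\phi|\le C\tau^{-j/2}S_\tau\phi .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:semi}
Averages of heat operators do not increase $[\,\cdot\,]$ or $[\,\cdot\,]_\theta$. Moreover:
\begin{enumerate}
\item[(a)] $[\phi]_\theta\le C\|\Delta\phi\|_1$, \ $[\phi]_\tau\le(1+|\log(\tau/\theta)|)[\phi]_\theta$, \ and $[P_\tau\phi]_\tau\le2[\phi]$.
\item[(b)] $\|\phi-\int\phi\|_1+\|\nabla\phi\|_1+\tau^{1/2}\|\nabla^3P_\tau\phi\|_1\le C[\phi]$, and $\|\nabla^j(\I-P_\tau)^2\phi\|_1\le C\tau^{1-j/2}[\phi]$ for $j=0,1$.
\item[(c)] $C^{-1}\Omega_b(\phi)\le b^2[\Kb\phi]_{b^2}\le C\Omega_b(\phi)$ for all $\phi\in L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because heat operators are $L^1$ contractions commuting with $\Delta$. Part (a) follows from \eqref{eq:smooth} and $(P_\tau-P_\theta)\Delta\phi=\int_\theta^\tau\Delta^2P_s\phi\,ds$. For (b), \eqref{eq:smooth} gives $\|\nabla^j\Delta^2P_s\phi\|_1\le Cs^{-1-j/2}e^{-cs}[\phi]$ for $0\le j\le3$. Insert this into
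\[
P_\tau\phi-\int\phi=\int_0^\infty s\Delta^2P_{\tau+s}\phi\,ds\quad(\tau\ge0),\qquad
(\I-P_\tau)^2\phi=\int_0^\tau\!\!\int_0^\tau\Delta^2P_{s+s'}\phi\,ds\,ds'.
\]

For (c), let $q=\sup_{\tau\ge b^2}\tau\|\Delta^2P_\tau\phi\|_1<\infty$. The identity $P_\tau=P_\tau(\I-P_{3\tau})^2+2P_{4\tau}-P_{7\tau}$ gives $q\le Cb^{-2}\Omega_b(\phi)+(\frac12+\frac17)q$, so $q\le Cb^{-2}\Omega_b(\phi)$. Now split $\phi=(\I-P_{b^2})^2\phi+(2\I-P_{b^2})P_{b^2}\phi$. By (a) and $b^2\Delta\Kb=\Kb-\I$,
\[
[\Kb\phi]_{b^2}\le Cb^{-2}\Omega_b(\phi)+3[P_{b^2}\phi]_{b^2}\le Cb^{-2}\Omega_b(\phi)+6q.
\]
Conversely, write $\phi=\psi-b^2\Delta\psi$ with $\psi=\Kb\phi$. For $\tau\ge b^2$, (a) and (b) give
$\|(\I-P_\tau)^2\phi\|_1\le C\tau[\psi]+2b^2[\psi]_\tau\le C\tau[\psi]_{b^2}$.
\end{proof}

Treating $t\le b^2$ and $t\ge b^2$ separately, part (a) gives $[w(t)]_{\theta(t)}\le C\beta$. Therefore
\begin{equation}\label{eq:usemi}
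[u(t)]_{\theta(t)}\le C\beta+C\|\Delta(u-w)(t)\|_1\le Cm(t).
\end{equation}

\subsubsection{Estimates for nonnegative functions}
The next result replaces a pointwise lower bound on the density. It says that a nonnegative function is seldom much smaller than its local averages.

\begin{proposition}[Glaeser-type inequality]\label{prop:glaeser}
There is $A\ge1$, depending only on $\M$, such that for all $0\le\phi\in L^1$ and $\tau\ge0$,
\[
\int(P_\tau\phi-A\phi)_+\le C\tau[\phi].
\]
By convexity, $P_\tau$ may be replaced by any average of heat operators with mean time at most $\tau$.
\end{proposition}

\begin{proof}
\emph{Step 1: Sequences.} Let $n=24$. We claim that every nonnegative sequence $(y_j)$ satisfies
\begin{equation}\label{eq:seq}
\sum_{|j|\le n}(y_{j+1}+y_{j-1}-3y_j)_+
\le\frac1{4n^2}\sum_{|j|\le2n}(y_{j+n}+y_{j-n}-3y_j)_++C\eta,
\end{equation}
where $\eta=\sum_{|j|\le3n}|y_{j+3}-3y_{j+2}+3y_{j+1}-y_j|$.

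On $|j|\le3n$, the sequence is within $C\eta$ of its quadratic interpolant at $0,1,2$. Adding $C\eta$ makes this interpolant nonnegative at those integers. Both sums in \eqref{eq:seq} are Lipschitz functions of the sequence. It therefore suffices to prove \eqref{eq:seq}, without the last term, for a quadratic sequence that is nonnegative on $|j|\le3n$.

Let $\gamma$ be its constant second difference. The summands are then $(\gamma-y_j)_+$ and $(n^2\gamma-y_j)_+$. We may assume that $y_i<\gamma$ for some $|i|\le n$. If $j_1<j_2<j_3$ all have values in $[0,\gamma)$, comparison with the chord gives $\frac\gamma2(j_2-j_1)(j_3-j_2)<\gamma$, so the three indices are consecutive. Hence there are at most three such indices, and the left side is at most $3\gamma$. On the other hand, for the $25$ integers $|k|\le12$,
\[
y_{i+k}\le y_{i+k}+y_{i-k}=2y_i+\gamma k^2\le n^2\gamma/2 .
\]
So the right side is at least $25\gamma/8$, and \eqref{eq:seq} follows.

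\emph{Step 2: Geodesics.} Equip the unit tangent bundle with the normalized Liouville measure, which is invariant under the geodesic flow. Set $\phi_h(x,\xi)=\phi(\exp_xh\xi)$ and
\[
V(h)=h^{-2}\int(\phi_h+\phi_{-h}-3\phi_0)_+ .
\]
By invariance and Lemma~\ref{lem:semi}(b),
\[
\|\phi_{3h}-3\phi_{2h}+3\phi_h-\phi_0\|_1
\le8\|(\I-P_{h^2})^2\phi\|_1+h^3\|\nabla^3(2P_{h^2}-P_{2h^2})\phi\|_1\le Ch^2[\phi].
\]
Apply \eqref{eq:seq} to $y_j=\phi_{jh}(x,\xi)$ and integrate. Since $4n+1\le2(2n+1)$, we get $V(h)\le\frac12V(nh)+C[\phi]$. As $V(h)\le2h^{-2}\|\phi\|_1$, iteration gives $V(h)\le C[\phi]$ for all $h>0$.

\emph{Step 3: Averaging.} For $0<\tau\le1$, \eqref{eq:gauss} and polar coordinates give
\[
P_\tau\phi(x)\le\int_0^\infty k_\tau(h)\int_{|\xi|=1}\phi_h(x,\xi)\,d\xi\,dh,
\qquad k_\tau(h)=C\tau^{-d/2}h^{d-1}e^{-h^2/(C\tau)},
\]
where $d\xi$ has mass one. The number $A=\max\{1,3\int k_\tau\}$ does not depend on $\tau$, and
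\[
\int(P_\tau\phi-A\phi)_+\le\int_0^\infty k_\tau(h)h^2V(h)\,dh\le C\tau[\phi].
\]
For $\tau\ge1$, use $\|P_\tau\phi-\phi\|_1\le2\|\phi-\int\phi\|_1\le C[\phi]$.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $\phi$ be regular, with $[\phi]_\theta\le M$ for some $M>0$. For $\lambda>0$ and $p\in\{4/3,3/2\}$,
\begin{align}
\int_{\{Z_\phi\le\lambda\}}\phi Z_\phi^p&\le CM\lambda^{p-1}\log\Bigl(e+\frac1{\lambda\theta}\Bigr),\label{eq:low}\\
\int\phi Z_\phi^p&\le CM\bigl(\theta^{-1}+\cD[\phi]/M\bigr)^{p-1}.\label{eq:interp}
\end{align}
\end{lemma}

\begin{proof}
For $\tau>0$ let $\bar\tau=\max\{\tau,\theta\}$ and
\[
\omega=(S_\tau\phi-A\phi)_++\frac\tau{\bar\tau}(S_{\bar\tau}\phi-A\phi)_+
+\sqrt\tau\,|\nabla(\I-P_\tau)^2\phi|+\tau|(\I-P_{\bar\tau})\Delta\phi| .
\]
Proposition~\ref{prop:glaeser} and Lemma~\ref{lem:semi} give $\|\omega\|_1\le CM\tau\log(e+\tau/\theta)$. Applying \eqref{eq:S} to $\nabla(2P_\tau-P_{2\tau})\phi$ and $\Delta P_{\bar\tau}\phi$, we find
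\[
\sqrt\tau\,|\nabla\phi|+\tau|\Delta\phi|\le C(\phi+\omega).
\]
Thus $Z_\phi\le C_1/\tau$ wherever $\omega\le\phi$. With $\tau=C_1/\lambda$ we obtain the weak-type bound
\[
\int_{\{Z_\phi>\lambda\}}\phi\le\|\omega\|_1\le\frac{CM}\lambda\log\Bigl(e+\frac1{\lambda\theta}\Bigr).
\]
The layer-cake formula gives \eqref{eq:low}. For \eqref{eq:interp}, add $\int_{\{Z_\phi>\lambda\}}\phi Z_\phi^p\le\lambda^{p-2}\cD[\phi]$ and take $\lambda=\theta^{-1}+\cD[\phi]/M$.
\end{proof}

In particular, \eqref{eq:usemi} implies
\begin{equation}\label{eq:Na}
\|N[u(t)]\|_1\le Ca(t).
\end{equation}

\begin{lemma}\label{lem:heatD}
For every probability density $\phi$ and every $\tau>0$, $\cD[P_\tau\phi]\le C[\phi]/\tau$.
\end{lemma}

\begin{proof}
Let $\psi=P_\tau\phi$, so that $[\psi]_\tau\le2[\phi]$. By \eqref{eq:S}, $\tau Z_\psi\le C(S_\tau\phi/\psi)^{1/8}$. On the set where $S_\tau\phi\le2A\psi$ we thus have $Z_\psi\le C/\tau$, and \eqref{eq:low} bounds the contribution of this set by $C[\phi]/\tau$. On its complement,
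\[
\tau^2\psi Z_\psi^2\le CS_\tau\phi\le C(S_\tau\phi-A\psi)_+ .
\]
Since $S_\tau\phi=2\int_1^\infty P_{(\sigma-1)\tau}\psi\,\sigma^{-3}d\sigma$, Proposition~\ref{prop:glaeser} bounds the integral of the right side by $C\tau[\phi]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comp}}

\emph{Step 1: The linear part.} Let $L=\Delta\Kb=b^{-2}(\Kb-\I)$ be the Yosida approximation of $\Delta$. We treat it by subordination, as in \cite{GT}. By \eqref{eq:res}, $e^{tL}=\E P_\Gamma$, where $\Gamma$ is the sum of a Poisson$(t/b^2)$ number of independent exponential variables of mean $b^2$. We have
\[
\E\Gamma=t,\qquad\operatorname{Var}\Gamma=2b^2t,\qquad
\mathbb P(\Gamma\le t/2)\le e^{t/(4b^2)}\,\E e^{-\Gamma/(2b^2)}=e^{-t/(12b^2)}.
\]
Taylor's formula gives
\[
\|P_\Gamma w_0-P_tw_0-(\Gamma-t)\Delta P_tw_0\|_1
\le\beta\int_t^\Gamma\frac{\Gamma-s}{s}\,ds\le\beta\,\frac{(\Gamma-t)^2}{t},
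\]
and hence $\|(e^{tL}-P_t)w_0\|_1\le2b^2\beta$.

Let $T$ be either $L$ or $\Delta P_{b^2}$, so that $\|TP_s\|_{L^1\to L^1}\le C/(s+b^2)$. Separating the event $\{\Gamma\le t/2\}$ and using \eqref{eq:smooth}, we find, for some $c_0>0$,
\[
\|e^{tL}\Kb\divg X\|_1\le\frac{Ce^{-c_0t}\|X\|_1}{(t+b^2)^{1/2}},\qquad
\|Te^{tL}\Kb\divg X\|_1\le\frac{C\|X\|_1}{(t+b^2)^{3/2}} .
\]

\emph{Step 2: Low frequencies.} By \eqref{eq:rho}, $\partial_tu=Lu-b^2\Kb\divg N[u]$. Duhamel's formula, Step 1 and \eqref{eq:Na} give
\begin{equation}\label{eq:duh}
\|(u-w)(t)\|_1\le Cb^2\bigl(\beta+\cB(t)\bigr),\qquad
\|T(u-w)(t)\|_1\le C\bigl(\beta+\cA(t)\bigr).
\end{equation}
Since $\rho-\mu=(\I-b^2\Delta)(u-w)$, the second bound in \eqref{eq:comp} follows. Also $(t-s+b^2)e^{-c_0(t-s)}\le C\theta(t)$ for $0\le s\le t$, so $b^2\cB\le C\theta\cA$. Therefore
\begin{equation}\label{eq:duh2}
\theta(t)^{-1}\|(u-w)(t)\|_1\le C\bigl(\beta+\cA(t)\bigr).
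\end{equation}

\emph{Step 3: High frequencies.} Write $P=P_{b^2}$, $G=P\Delta u$ and $z=(\I-P)\Delta u$. Since $\Delta u=L\rho$, equation \eqref{eq:rho} gives $\partial_tz=Lz+(\I-P)(\I-\Kb)\divg N[u]$. Equivalently,
\[
\partial_tz=\divg(z\nabla f)+b^{-2}(\Kb z-z)+R,\qquad
R=\divg(G\nabla f)-(P+\Kb-P\Kb)\divg N[u].
\]
We claim that $\|R\|_1\le Ca/b$. For the second term of $R$ this follows from \eqref{eq:Na}. For the first, note that $P_su\le e^{s/b^2}u$ by \eqref{eq:res}. By \eqref{eq:gauss}, \eqref{eq:dom} and Cauchy--Schwarz,
\[
|\nabla G|^2\le Cb^{-2}\bigl(P_{\sigma_0b^2}|\Delta u|\bigr)^2\le Cb^{-2}u\,P_{\sigma_0b^2}\bigl((\Delta u)^2/u\bigr).
\]
Together with Lemmas~\ref{lem:heatD} and~\ref{lem:semi}(b), this gives
\[
\int\frac{G^2}u\le e\,\cD[Pu]\le\frac{Cm}{b^2},\qquad
\int\frac{|\nabla G|^2}u\le\frac{CD}{b^2},\qquad\|\nabla G\|_1\le\frac{Cm}b .
\]
As $|\Delta f|$ and $|\nabla f|^2$ are at most $Z_u$, H\"older's inequality yields
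\[
\|\divg(G\nabla f)\|_1\le\Bigl(\int\frac{G^2}u\Bigr)^{1/2}D^{1/2}
+\|\nabla G\|_1^{1/2}\Bigl(\int\frac{|\nabla G|^2}u\Bigr)^{1/4}D^{1/4}\le\frac Cb(mD)^{1/2}.
\]
This proves the claim. Letting $\Phi$ approximate the absolute value in \eqref{eq:chain}, we obtain
\begin{equation}\label{eq:z}
\Bigl|\frac d{dt}\|z\|_1+b^{-2}\|z\|_1\Bigr|\le b^{-2}\|\Kb z\|_1+Ca/b .
\end{equation}
Now $\|z(0)\|_1\le\beta$, and \eqref{eq:duh} gives $\|\Kb z\|_1\le\beta+2\|L(u-w)\|_1\le C(\beta+\cA)$. Moreover $b^{-1}e^{-s/b^2}\le Cb^2(s+b^2)^{-3/2}$. Integrating \eqref{eq:z} therefore gives
\[
\|z(t)\|_1\le C\beta+C\sup_{s\le t}\cA(s).
\]
Finally, $\Delta(u-w)=z-(\I-P)\Delta w+\Delta P(u-w)$. With \eqref{eq:duh} and \eqref{eq:duh2}, this proves the first bound in \eqref{eq:comp}.\qed

\subsection{Proof of Theorem~\ref{thm:diss}}

Write \eqref{eq:F} as $\cF=\cI+\cJ$, where $\cI=\int u|\nabla f|^2$ and $\cJ=b^{-2}\int\rho\log(\rho/u)\ge0$. Let $v=\sqrt u$ and $Z=Z_u$.

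\medskip\noindent\emph{Step 1: Dissipation of the entropy gap.}
We have $\Delta f=\Delta u/u-|\nabla f|^2$ and $\rho=u-b^2\Delta u$. By \eqref{eq:chain}, with $\Phi$ approximating $y\log y$,
\[
\frac d{dt}\int\rho\log\rho=\int\rho\Delta f=-b^2\cQ[u]-\int\rho|\nabla f|^2 .
\]
Also $\frac d{dt}\int u\log u=-\int\rho\nabla f\cdot\nabla\psi$, where $\psi=\Kb f$. Hence
\begin{equation}\label{eq:F1}
b^2\cF'\le-b^2\cQ[u]-\frac12\int\rho|\nabla f|^2+\frac12\int\rho|\nabla\psi|^2 .
\end{equation}
Bochner's formula and $b^2\Delta\psi=\psi-f$ give
\[
(\I-b^2\Delta)|\nabla\psi|^2\le2\nabla\psi\cdot\nabla f-(1-2\kappa b^2)|\nabla\psi|^2\le(1+4\kappa b^2)|\nabla f|^2 .
\]
Integrating against $u$, we get $\int\rho|\nabla\psi|^2\le(1+4\kappa b^2)\cI$. So \eqref{eq:F1} becomes
\[
\cF'\le-\cQ[u]+\frac12\int\Delta u\,|\nabla f|^2+2\kappa\cI
=-\int u\bigl(|\nabla^2f|^2+\Ric(\nabla f,\nabla f)\bigr)+2\kappa\cI .
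\]
The equality is Bochner's formula for $f$ integrated against $u$ \cite[Lemma~D.1]{ABPR}. It extends from smooth to regular $u$ by density. Next, an integration by parts gives
\[
\int u|\nabla f|^4=-\int u\divg(|\nabla f|^2\nabla f)\le C\int u|\nabla f|^2|\nabla^2f| .
\]
Since $Z\le|\Delta f|+2|\nabla f|^2$, it follows that $D\le C\int u|\nabla^2f|^2$. Finally, $\cI\le\lambda\|\nabla u\|_1+\lambda^{-2}D\le C\lambda m+\lambda^{-2}D$ for every $\lambda>0$. Fixing $\lambda$ large, we conclude that
\[
\cF'\le-cD+Cm .
\]

From now on fix $t>0$, and write $m=m(t)$, $\theta=\theta(t)$ and $E(s)=\int_s^tD$. We consider $s\in[t-3\hat t/4,t]$, so that $\theta/4\le\theta(s)\le\theta$. The convexity of $\cI=4\|\nabla v\|_2^2$ and the inequality $\cJ(t)\ge0$ give
\begin{equation}\label{eq:E}
cE(s)\le8\int\bigl(-\Delta v(s)\bigr)\bigl(v(s)-v(t)\bigr)+\cJ(s)+Cm(t-s).
\end{equation}
Here $-\Delta v=Yv$ with $Y=\frac14|\nabla f|^2-\frac{\Delta u}{2u}$. We have $|Y|\le Z$, and $Y\ge-b^{-2}$ because $\rho\ge0$. Moreover $|\rho/u-1|\le b^2Z$ and $y\log y-y+1\le C\min\{|y-1|^2,|y-1|^{4/3}\}$ for $y\ge0$. Hence, using \eqref{eq:interp},
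\begin{equation}\label{eq:J}
\cJ(s)\le Cb^2D(s),\qquad
\cJ(s)\le Cb^{2/3}\int uZ^{4/3}(s)\le Cm\bigl(1+\theta D(s)/m\bigr)^{1/3}.
\end{equation}

\medskip\noindent\emph{Step 2: Proof of \eqref{eq:diss1}.}
Lemma~\ref{lem:heatD} gives $\|\partial_r\sqrt{w(r)}\|_2\le C(\beta/r)^{1/2}$. Together with $\|v-\sqrt w\|_2^2\le\|u-w\|_1$, this yields
\[
\|v(s)-v(t)\|_2^2\le Cm\theta .
\]
If $t\ge b^2$, we bound the integral in \eqref{eq:E} by $C(m\theta D(s))^{1/2}$. If $t<b^2$, we use instead the pointwise bound
\[
Yv(s)\bigl(v(s)-v(t)\bigr)\le b^{2/3}uZ^{4/3}(s)+b^{-2}\bigl(v(s)-v(t)\bigr)^2 .
\]
Where $Y>b^{-2}$ it follows from $v(t)\ge0$. Elsewhere $|Y|\le b^{-2}$, and it follows from Young's inequality. Since $\theta\le2b^2$ in this case, the last term has integral at most $Cm$.

In view of \eqref{eq:J}, the nonincreasing function $y=E/m$ thus satisfies
\[
y\le C_2(1-\theta y')^{1/k},\qquad k=2\ \text{ if }t\ge b^2,\qquad k=3\ \text{ if }t<b^2 .
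\]
If $y(t-\hat t/2)\le2C_2$, we are done. Otherwise $-\theta y'\ge cy^k$ on $[t-3\hat t/4,t-\hat t/2]$, and integration gives $y(t-\hat t/2)\le C(\theta/\hat t\,)^{1/(k-1)}$. Since $\theta/\hat t\le2$ when $k=2$, this proves \eqref{eq:diss1}.

\medskip\noindent\emph{Step 3: Displacement is controlled by dissipation.}
We claim that
\begin{equation}\label{eq:hell}
\|v(s)-v(t)\|_2^2\le C(t-s+b^2)E(s).
\end{equation}
Put $\bar u=u(s)$ and, on the time interval $[s,t]$,
\[
\Theta=\int\frac{(u-\bar u)^2}{u+\bar u},\qquad
\phi=\frac{(u-\bar u)(u+3\bar u)}{(u+\bar u)^2},\qquad\chi=\Kb\phi .
\]
Then $\|v-v(s)\|_2^2\le\Theta$, $|\phi|\le3$, $\int u\phi^2\le9\Theta$ and $b|\nabla\chi|\le C$. Testing $\chi-b^2\Delta\chi=\phi$ with $u\chi$ gives
\[
\int\frac{u+\rho}2\chi^2+b^2\int u|\nabla\chi|^2=\int u\phi\chi ,
\]
so $\int u(\chi^2+b^2|\nabla\chi|^2)\le C\Theta$. Also $b^2|\nabla\chi||\nabla f|\le b|\nabla\chi|+Cb^2Z$. By \eqref{eq:rho},
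\[
\Theta'=\int\phi\,\partial_tu=\int\Delta u\,\bigl(\chi+b^2\nabla\chi\cdot\nabla f\bigr)\le C(D\Theta)^{1/2}+Cb^2D .
\]
As $\Theta(s)=0$, we get $\sup\Theta\le C((t-s)E(s)\sup\Theta)^{1/2}+Cb^2E(s)$. This implies \eqref{eq:hell}.

\medskip\noindent\emph{Step 4: Proof of \eqref{eq:diss2}.}
We use a form of Widman's hole-filling argument \cite{Wi} in the time variable. Inserting \eqref{eq:hell} and the first bound of \eqref{eq:J} into \eqref{eq:E} gives
\[
E(s)\le C(t-s+b^2)\bigl(D(s)+m\bigr).
\]
So $\widetilde E(s)=E(s)+m(t-s+b^2)$ satisfies $\alpha\widetilde E\le-(t-s+b^2)\widetilde E'$ for some $\alpha\in(0,1]$. Hence $\widetilde E(s)(t-s+b^2)^{-\alpha}$ is nonincreasing. Compare its values at $s=t-r$ and $s=t-\hat t/2$, and use \eqref{eq:diss1}.\qed

\section{Sharpness of the rate for every datum}\label{sec:lower}

Let $\nu=b^{-2}(\rho-\mu)$. By \eqref{eq:rho} it solves the error equation of \cite[Section~3.1]{ABPR},
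\begin{equation}\label{eq:nu}
\partial_t\nu-\Delta\nu=\Delta^2u-\divg N[u].
\end{equation}
We shall show that the inequality
\begin{equation}\label{eq:small}
\sup_{t\ge0}\|\nu(t)\|_1\le\eps\beta
\end{equation}
is impossible for some $\eps>0$ depending only on $\M$. Since $u-w=b^2\Kb\nu$, \eqref{eq:small} implies
\begin{equation}\label{eq:small2}
b^{-2}\|u-w\|_1+b^{-1}\|\nabla(u-w)\|_1+\|\Delta(u-w)\|_1\le C\eps\beta .
\end{equation}

\begin{proposition}[Rigidity]\label{prop:rigid}
For all $\eta,\delta\in(0,1)$ there is $\eps_0=\eps_0(\M,\eta,\delta)>0$ such that \eqref{eq:small} with $0<\eps\le\eps_0$ implies
\[
\tau\|\Delta^2P_\tau w_0\|_1\le\delta\beta\qquad\text{for all }\tau\ge\eta b^2 .
\]
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $\delta=\eta^2$ and suppose that \eqref{eq:small} holds with $\eps=\min\{\eps_0,\eta\}$. The constants in this proof do not depend on $\eta$. Recall that $z=(\I-P_{b^2})\Delta u$. By \eqref{eq:small2} and Proposition~\ref{prop:rigid},
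\[
\|z(\eta b^2)\|_1\le C\eps\beta+b^2\|\Delta^2P_{\eta b^2}w_0\|_1\le C\eta\beta .
\]
Also $\|z\|_1\le\beta+2m\le C\beta$ at all times, by \eqref{eq:mbound}. Integrating \eqref{eq:z} over $[0,\eta b^2]$ and using \eqref{eq:inta}, we obtain $\|z(0)\|_1\le C\eta^{1/4}\beta$. For $\tau\le b^2$, the splitting $\Delta w_0=z(0)+P_{b^2}\Delta w_0$ then gives
\[
\tau\|\Delta^2P_\tau w_0\|_1\le C\|z(0)\|_1+b^2\|\Delta^2P_{b^2}w_0\|_1\le C\eta^{1/4}\beta .
\]
Larger $\tau$ are covered by Proposition~\ref{prop:rigid}. Thus $\beta=[w_0]+\|z(0)\|_1\le C\eta^{1/4}\beta$, which is false for a small $\eta$ depending only on $\M$. Hence $\sup_t\|\rho-\mu\|_1\ge cb^2\beta\ge c\,\Omega_b(\mi)$.
\end{proof}

\subsection{Stability of the flux}

\begin{lemma}\label{lem:flux}
Let $u,W$ be regular, with $|W-u|\le\gamma u+\omega$ for a constant $0\le\gamma\le1/2$ and a function $\omega\ge0$. For every $\lambda>0$,
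\begin{multline*}
\|N[u]-N[W]\|_1\le\gamma\|N[W]\|_1+C\lambda^{-1}\bigl(\cD[u]+\cD[W]\bigr)\\
+C\bigl(\lambda^3\|\omega\|_1+\lambda^2\|\nabla(u-W)\|_1+\lambda\|\Delta(u-W)\|_1\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Where $Z_u$ and $Z_W$ are both at most $\lambda^2$, use the identity
\[
N[u]-N[W]=\Delta(u-W)\nabla\log u+\frac{\Delta W}W\bigl((W-u)\nabla\log u+\nabla(u-W)\bigr)
\]
and the bound $|\Delta W||\nabla u|/W\le|N[W]|+\lambda^2|\nabla(u-W)|$. At the remaining points,
\[
|N[u]|+|N[W]|\le\lambda^{-1}(uZ_u^2+WZ_W^2)+\lambda^3(u+W).
\]
There we also have $u+W\le3\min\{u,W\}+2\omega$ and $\lambda^4\min\{u,W\}\le uZ_u^2+WZ_W^2$. Integration completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

For $\tau\ge3/2$, \eqref{eq:smooth} gives $\tau\|\Delta^2P_\tau w_0\|_1\le C\|\Delta^2P_{3/2}w_0\|_1$. Since $\delta$ is arbitrary, it suffices to treat $\tau=3t$ with $\eta b^2/3\le t\le1/2$. We fix such a $t$ and let $s$ range over $[t,2t]$. Constants may now depend on $\eta$. By \eqref{eq:diss1} and \eqref{eq:mbound}, $\int_t^{2t}D\le C\beta$.

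\medskip\noindent\emph{Step 1: A reference density.}
Let $\Lambda\ge2\sigma_0$ be a large parameter, assume $\eps\le1/(2A)$, and set
\[
\bar w=S_{\Lambda t}w_0,\qquad W(s)=(1-\eps)w(s)+\eps\bar w .
\]
Dependence on $\Lambda$ will always be displayed. Each $W(s)$ has the form $P_t\phi$ for a probability density $\phi$ with $[\phi]\le\beta$. Lemmas~\ref{lem:semi}, \ref{lem:interp} and~\ref{lem:heatD} give
\begin{equation}\label{eq:W}
[W]_t+t\,\cD[W]+\sqrt t\,\|N[W]\|_1+\sqrt t\,\|\nabla\Delta W\|_1\le C\beta .
\end{equation}
The function $\bar w$ is obtained from $w(s)$ by an average of heat operators with mean time at most $2\Lambda t$. Proposition~\ref{prop:glaeser}, and integration of $\nabla\Delta w$ and $\Delta^2w$ in time, therefore give
\[
t^{-1}\|(\bar w-Aw)_+\|_1+t^{-1/2}\|\nabla(\bar w-w)\|_1+\|\Delta(\bar w-w)\|_1\le C\Lambda\beta .
\]
We have $|W-u|\le\eps Au+\omega$ with $\omega=2|u-w|+\eps(\bar w-Aw)_+$. By \eqref{eq:small2} and $b^2\le Ct$,
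\begin{equation}\label{eq:uW}
t^{-1}\|\omega\|_1+t^{-1/2}\|\nabla(u-W)\|_1+\|\Delta(u-W)\|_1\le C\Lambda\eps\beta .
\end{equation}
Lemma~\ref{lem:flux} with $\lambda=\eps^{-1/4}t^{-1/2}$ now yields
\begin{equation}\label{eq:NuW}
\int_t^{2t}\|N[u]-N[W]\|_1\,ds\le C\Lambda\eps^{1/4}\beta\sqrt t .
\end{equation}

\medskip\noindent\emph{Step 2: A logarithmic test function.}
Let $\varphi=\log(W/\bar w)$. By \eqref{eq:S}, $w(s)\le CS_sw_0\le C_\Lambda\bar w$. Since $w\le2W$ and $\bar w\le W/\eps$, \eqref{eq:S} also gives $|\nabla^jW|\le C_\Lambda\eps^{-1/16}t^{-j/2}W$ for $j=1,2$, and the same bound for $|\nabla^jw|$. Hence
\[
|\varphi|+\sqrt t\,|\nabla\varphi|+t|\Delta\varphi|+t|\partial_s\varphi|\le C_\Lambda\eps^{-1/8}.
\]
Test \eqref{eq:nu} with $\varphi$ on $[t,2t]$. Using \eqref{eq:small}, \eqref{eq:uW} and \eqref{eq:NuW}, we find
\[
\Bigl|\int_t^{2t}\!\!\int\bigl(\Delta W\Delta\varphi+N[W]\cdot\nabla\varphi\bigr)\Bigr|\le C_\Lambda\eps^{1/8}\beta .
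\]
The part $\log W$ of $\varphi$ contributes exactly $(\Delta W)^2/W$ to the integrand. For the other part, \eqref{eq:W} and $|\nabla\log\bar w|\le C(\Lambda t)^{-1/2}$ give
\[
\Bigl|\int\bigl(N[W]-\nabla\Delta W\bigr)\cdot\nabla\log\bar w\Bigr|\le C\Lambda^{-1/2}\beta/t .
\]
Consequently
\begin{equation}\label{eq:Qsmall}
\int_t^{2t}\cQ[W]\,ds\le\zeta\beta,\qquad\zeta:=C\Lambda^{-1/2}+C_\Lambda\eps^{1/8}.
\end{equation}

\medskip\noindent\emph{Step 3: The nonlinear term is small.}
Let $\xi\in(0,1)$ and split $\M$ at the level $Z_W=\xi/t$. By \eqref{eq:low} and Cauchy--Schwarz,
\[
\|N[W]\|_1\le C\beta(\xi/t)^{1/2}\log(e+1/\xi)+\bigl(\cQ[W]\,t\,\cD[W]/\xi\bigr)^{1/2}.
\]
With \eqref{eq:W}, \eqref{eq:NuW} and \eqref{eq:Qsmall}, this gives
\begin{equation}\label{eq:Nsmall}
t^{-1/2}\int_t^{2t}\|N[u]\|_1\,ds\le C\beta\bigl(\xi^{1/4}+(\zeta/\xi)^{1/2}+\Lambda\eps^{1/4}\bigr).
\end{equation}

\medskip\noindent\emph{Step 4: The linear term is small.}
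Apply $P_{3t-s}$ to \eqref{eq:nu} and integrate over $[t,2t]$. Since $P_{3t-s}w(s)=P_{3t}w_0$,
\[
t\Delta^2P_{3t}w_0=P_t\nu(2t)-P_{2t}\nu(t)-\int_t^{2t}P_{3t-s}\bigl(\Delta^2(u-w)-\divg N[u]\bigr)\,ds .
\]
By \eqref{eq:smooth}, \eqref{eq:small} and \eqref{eq:small2}, the $L^1$ norm of the right side is at most $C\eps\beta$ plus a constant times the left side of \eqref{eq:Nsmall}. We choose first $\xi$ small, then $\Lambda$ large, and finally $\eps_0$ small, so that the total is at most $\delta\beta/3$. These choices do not depend on $t$, $b$ or $\mi$.\qed

\appendix
\section{Unbounded Initial Data}\label{app}

We complete the proof of Theorem~\ref{thm:main}. Fix $b\le b_0$ and a probability density $\mi$.

\paragraph{The estimate}
Let $\rho$ be any solution. For $s>0$, the curve $\rho(s+\cdot)$ is the bounded solution with datum $\rho(s)$. Therefore
\[
C^{-1}\Omega_b(\rho(s))\le\sup_{t\ge0}\|\rho(s+t)-P_t\rho(s)\|_1\le C\,\Omega_b(\rho(s)).
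\]
The middle term differs from $\sup_{t\ge s}\|\rho(t)-\mu(t)\|_1$ by at most $\|\rho(s)-\mu(s)\|_1$, and $\Omega_b$ is $4$-Lipschitz on $L^1$. Letting $s\downarrow0$ gives \eqref{eq:main}.

\paragraph{Existence for positive times}
Let $\rho_n$ be the smooth positive solution with datum $P_{1/n}\mi$. Set $u_n=\Kb\rho_n$ and $M_n(t)=\max\rho_n(t)$. Elliptic regularity gives $u_n\le C_b\|\rho_n\|_{d+1}\le C_bM_n^{d/(d+1)}$. At a maximum point of $\rho_n$ we have
\[
\partial_t\rho_n=\rho_n\Delta\log u_n\le b^{-2}\rho_n(1-\rho_n/u_n).
\]
Hence $M_n'\le b^{-2}M_n(1-c_bM_n^{1/(d+1)})$ almost everywhere, and $M_n(t)\le C_b(1+t^{-d-1})$.

On compact subsets of $(0,\infty)$, the functions $u_n$ are therefore bounded in $C_tW^{2,p}\cap C_t^1W^{1,p}$ for every $p<\infty$, and they are bounded below by $c_b$. Along a subsequence, $u_n$ converges in $C^1(\M)$ locally uniformly in $t>0$, and $\rho_n(t)\rightharpoonup\rho(t)$ weakly-$*$ in $L^\infty$. The limit is a bounded solution on each interval $[s,\infty)$ with $s>0$. In particular it is continuous in $L^1$ for $t>0$.

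\paragraph{Continuity at time zero}
For every probability density, $\beta\le Cb^{-2}$. So \eqref{eq:inta}, \eqref{eq:mbound} and \eqref{eq:Na} give
\[
\int_0^t\|\nabla u_n-b^2N[u_n]\|_1\,ds\le C_bt^{1/4}\qquad(t\le1).
\]
By \eqref{eq:rho}, $\rho(t)\to\mi$ in distributions as $t\downarrow0$.

Now let $\Phi$ be $C^1$ and convex on $[0,\infty)$, with $\Phi(0)=0$ and $0\le\Phi'\le1$. Then $0\le y\Phi'(y)-\Phi(y)\le y$. Since $\Delta\log u_n\le b^{-2}$, formula \eqref{eq:chain}, Jensen's inequality and weak lower semicontinuity give
\[
\int\Phi(\rho(t))\le\int\Phi(\mi)+t/b^2 .
\]
Letting $\Phi$ approximate $(y-k)_+$ shows that $\rho(t_j)$ is uniformly integrable whenever $t_j\downarrow0$. Thus $\rho(t_j)\rightharpoonup\mi$ weakly in $L^1$.

We finish with the usual strict convexity argument \cite{Vi}. For $\Phi(y)=\sqrt{1+y^2}-1$, the integral of the nonnegative function
\[
\Phi(\rho(t_j))-\Phi(\mi)-\Phi'(\mi)\bigl(\rho(t_j)-\mi\bigr)
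\]
tends to zero. Hence $\rho(t_j)\to\mi$ in measure, and in $L^1$ by uniform integrability. So $\rho$ is a solution of \eqref{eq:pde}.\qed

\end{document}
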